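\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\DG}{\Delta^{\!\Gamma}}

\begin{document}

\title{Local degree and spectral minimal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Canzani, Cox and Marzuola showed that the $k$th eigenvalue of the Laplacian with anti-continuity conditions along a cut is a lower bound for the energy of any $k$-partition whose boundary set contains a homologous cut, and that only nodal partitions attain this bound. We give a short proof of their theorem, including its extension to continuous curves. The homology is realized by a singular $2$-chain, and the mod~$2$ local degree of this chain supplies the signs that turn Dirichlet ground states into test functions. No triangulation, transversality argument or approximation of curves is needed.
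\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected surface with a smooth Riemannian metric, whose boundary is empty or piecewise $C^1$, and write $M^o=M\setminus\p M$. By a \emph{$k$-partition} we mean a family $P=\{\Omega_i\}_{i=1}^k$ of pairwise disjoint domains (nonempty, connected, open sets) in $M^o$. Its \emph{energy} and \emph{boundary set} are
\[
	\Lambda(P)=\max_{1\le i\le k}\lambda_1(\Omega_i),
	\qquad
	\p P=\bigcup_{i=1}^k\overline{\p\Omega_i\setminus\p M},
\]
where $\lambda_1$ is the lowest Dirichlet eigenvalue. A $k$-partition of least energy is called \emph{minimal}.

Helffer, Hoffmann-Ostenhof and Terracini \cite{HHOT} identified the bipartite minimal partitions as the nodal partitions of Courant-sharp Laplacian eigenfunctions. Non-bipartite minimizers are much harder to find. For example, the minimal $3$-partition of the disk was determined only recently, by Sundqvist \cite{S}. A general criterion for minimality within a topological class was obtained by Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM}, and our purpose is to give a simpler proof of it. We begin with their definitions.

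\begin{define}
A \emph{piecewise $C^1$ cut} is the union $\Gamma$ of the images of finitely many regular $C^1$ curves $\gamma_a\colon[0,1]\to M$, where all intersections of the curves with themselves, each other or $\p M$ are transverse and occur at endpoints. The singular $1$-chain $\gamma=\sum_a\gamma_a$ \emph{represents} $\Gamma$.
\end{define}

To a cut one associates the \emph{partition Laplacian} $-\DG$, which acts on functions that vanish on $\p M$ and have opposite values on the two sides of $\Gamma$; see Section~\ref{sec:def}. Its eigenvalues, with multiplicity, are $\lambda_1(\Gamma)\le\lambda_2(\Gamma)\le\cdots$. The \emph{nodal domains} of an eigenfunction $\psi$ are the components of the open set\footnote{Since $\psi$ is only defined almost everywhere, we take $\psi(x)\ne0$ to mean that $|\psi|$ has a positive essential lower bound near $x$. This is the usual meaning wherever $|\psi|$ is continuous.} $N_\psi=\{x\in M^o:\psi(x)\neq0\}$, and they form its \emph{nodal partition} $P_\psi$. An eigenfunction with eigenvalue $\lambda$ is \emph{Courant sharp} if it has exactly $\min\{n:\lambda_n(\Gamma)=\lambda\}$ nodal domains.

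All chains below are singular chains with coefficients in $\bbZ_2$. We write $\im c$ for the union of the images of the simplices in a chain $c$. This is a compact set.

\begin{define}
A $1$-chain $\tilde\gamma$ is \emph{homologous to $\Gamma$} if
\begin{equation}
\label{hom}
	\p\omega=\gamma+\tilde\gamma+\beta
\end{equation}
for a chain $\gamma$ representing $\Gamma$, a $2$-chain $\omega$ in $M$ and a $1$-chain $\beta$ in $\p M$. We let $\cP^0_k(\Gamma)$ be the set of $k$-partitions $P$ such that $\im\tilde\gamma\subset\p P$ for some $\tilde\gamma$ homologous to $\Gamma$.
\end{define}

Functions in $W^{1,2}_0(\Omega)$ are always extended by zero to $M$. We call two $k$-partitions $\{\Omega_i\}$ and $\{D_i\}$ \emph{equivalent} if, after relabeling, $W^{1,2}_0(\Omega_i)=W^{1,2}_0(D_i)$ for all $i$. In other words, they differ by sets of capacity zero.

\begin{theorem}[Berkolaiko, Canzani, Cox, Marzuola \cite{BCCM}]
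\label{thm:main}
Let $\Gamma$ be a piecewise $C^1$ cut and let $k\in\mathbb N$. Every $P\in\cP^0_k(\Gamma)$ satisfies
\begin{equation}
\label{main}
	\lambda_k(\Gamma)\le\Lambda(P).
\end{equation}
Equality holds if and only if $P$ is equivalent to the nodal partition of an eigenfunction of $-\DG$ with eigenvalue $\lambda_k(\Gamma)$. If $\p P$ is a piecewise $C^1$ cut, ``equivalent'' can be replaced by ``equal.''

Consequently, a Courant-sharp eigenfunction $\psi$ with $k$ nodal domains has $\Lambda(P_\psi)\le\Lambda(P)$ for every $P\in\cP^0_k(\Gamma)$.
\end{theorem}

The main theorem of that paper, \cite[Thm.~1.6]{BCCM}, is the case where $\tilde\gamma$ also represents a piecewise $C^1$ cut. We have stated the stronger version, \cite[Thm.~5.3]{BCCM}, in which the curves of $\tilde\gamma$ are only continuous.

\begin{rem}
The identification of equivalent partitions is tacit in \cite{BCCM}, but it cannot be omitted. If $M$ is a disk, $\Gamma=\varnothing$ and $k=1$, then the punctured disk gives equality in \eqref{main} without being a nodal domain. Such an identification is made in \cite[\S1.2]{HHOT}, and we have phrased it as in \cite[Rem.~1.2]{S}.
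\end{rem}

To prove \eqref{main}, one changes the signs of the ground states of the $\Omega_i$ so that they become test functions for $-\DG$. In \cite{BCCM} the signs are found in three stages. For two transverse cuts they come from a two-coloring, constructed using a triangulation adapted to the cuts. Two arbitrary cuts are then compared with a third, produced by the transversality theorem. Finally, a continuous chain is approximated by cuts, and a limit of the resulting unitary maps is taken along an exhaustion of each $\Omega_i$. We replace all three stages by the formula
\begin{equation}
\label{sigma}
	\sigma(x)=(-1)^{\deg(\omega,x)},
\end{equation}
where $\deg(\omega,x)$ counts, modulo $2$, how often the chain $\omega$ in \eqref{hom} covers $x$. The ground states live in the complement of $\im\tilde\gamma$, so $\sigma$ only has to be examined there. Neither the regularity of $\tilde\gamma$ nor the way it meets $\Gamma$ plays any role.

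The ingredients are classical. Formula \eqref{sigma} is the checkerboard coloring by parity of the winding number, expressed through local homology \cite[\S3.3]{Hat}. The variational step is Courant's, and we use it as in \cite{HHOT,BCCM}. Sign changes relating different partition Laplacians appear in \cite{BCHS,BCCM}, and in \cite{Men} for graphs. They are closely related to the double coverings of \cite{HHOO} and to the crossing parities in \cite[App.~A]{BCHS}. Our contribution is to read the signs directly from $\omega$. From \cite{BCCM} we use only the definitions, including the construction of $-\DG$.

\subsection*{Outline}
Section~\ref{sec:Plap} recalls the operator $-\DG$, states the property of $\sigma$ that we need (Proposition~\ref{prop:sign}) and deduces Theorem~\ref{thm:main}. The proposition is proved in Section~\ref{sec:deg}. Section~\ref{sec:unitary}, which is not needed for the theorem, shows that \eqref{sigma} also gives the unitary equivalence on which the original proof was based.


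\section{Sign functions and the proof of Theorem \ref{thm:main}}
\label{sec:Plap}

All functions are real valued. We use the following standard facts, in which $\Omega\subset M^o$ is open; see \cite{GT,HP} for background and \cite{Aro} for unique continuation.
\begin{enumerate}
	\item[(F1)] A function that is $W^{1,2}$ on each piece of a finite decomposition into Lipschitz domains is $W^{1,2}$ on the whole if and only if its traces agree on the interfaces. Taking absolute values or positive parts is continuous on $W^{1,2}$ and commutes with taking traces.
	\item[(F2)] Deleting finitely many points from $\Omega$ changes neither $W^{1,2}(\Omega)$ nor $W^{1,2}_0(\Omega)$.
	\item[(F3)] If $\Omega$ is a domain, the minimizers of the Rayleigh quotient on $W^{1,2}_0(\Omega)$ are the nonzero multiples of a single $L^2$-normalized function, the \emph{ground state}, which is smooth and positive in $\Omega$.
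	\item[(F4)] A weak solution of $-\Delta v=\lambda v$ on a domain is smooth. If it vanishes on a nonempty open subset, it vanishes identically.
\end{enumerate}

\subsection{The operator and its eigenfunctions}
\label{sec:def}

As in \cite[\S2.1]{BCCM}, one divides $M^o\setminus\Gamma$ into finitely many Lipschitz domains, so that each $u\in W^{1,2}(M^o\setminus\Gamma)$ has a trace on $\p M$ and a trace from either side of each curve of $\Gamma$. If the latter two are opposite, $u$ is called \emph{anti-continuous}. The anti-continuous functions with zero trace on $\p M$ form a closed subspace $W^{1,2}_0(M;\Gamma)$, which is compactly embedded in $L^2(M)$. By definition, $-\DG$ is the self-adjoint operator of the form
\[
	b_\Gamma(u,v)=\int_{M^o\setminus\Gamma}\nabla u\cdot\nabla v,
	\qquad u,v\in W^{1,2}_0(M;\Gamma).
\]
Thus $\lambda_k(\Gamma)$ is the minimum of $b_\Gamma(\phi,\phi)$ over $L^2$-normalized $\phi\in W^{1,2}_0(M;\Gamma)$ orthogonal to the first $k-1$ eigenfunctions, and every minimizer is an eigenfunction for $\lambda_k(\Gamma)$.

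Let $V$ be the finite set of endpoints of the $\gamma_a$. Near a point $p=\gamma_a(t)\in\Gamma\setminus V$, the inverse function theorem gives $C^1$ coordinates in which $\gamma_a(r)=(r,0)$ for $r$ close to $t$. A small coordinate disk $B\subset M^o\setminus V$ centered at $p$ then meets $\Gamma$ exactly in its horizontal diameter. We set $s_B=1$ on the upper half of $B$ and $s_B=-1$ on the lower half. Around $p\in M^o\setminus\Gamma$ we instead take a small disk $B\subset M^o\setminus\Gamma$ and set $s_B=1$. In either case we call $B$ a \emph{good disk}. For $u\in W^{1,2}(M^o\setminus\Gamma)$, (F1) gives
\begin{align}
	\text{$u$ is anti-continuous along $B\cap\Gamma$}
	&\quad\Longleftrightarrow\quad s_Bu\in W^{1,2}(B), \label{glue}\\
	u\in W^{1,2}_0(M;\Gamma)
	&\quad\Longrightarrow\quad |u|\in W^{1,2}_0(M^o). \label{abs}
\end{align}

Two familiar properties of Laplacian eigenfunctions now carry over, with the usual proofs. They are not needed for the inequality \eqref{main}.

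\begin{lemma}
\label{lem:nodal}
Let $\psi$ be an eigenfunction of $-\DG$ with eigenvalue $\lambda$. Then $\psi$ does not vanish identically on any nonempty open set, and $\lambda_1(D)=\lambda$ for each nodal domain $D$.
\end{lemma}

\begin{proof}
Let $B$ be a good disk. Using \eqref{glue} and testing the eigenvalue equation against $s_B\eta$, with $\eta\in C^\infty_0(B)$, we see that $s_B\psi$ is a weak solution of $-\Delta v=\lambda v$ in $B$. By (F4), the function $f=|\psi|$ is therefore continuous on $M^o\setminus V$, and the interior of its zero set is closed in $M^o\setminus V$. As $M^o\setminus V$ is connected and $\psi\ne0$, this interior is empty.

By \eqref{abs} and (F2) there are $f_n\in C^\infty_0(M^o\setminus V)$ converging to $f$ in $W^{1,2}(M^o)$. The functions $g_n=\big(\min(f,f_n)-\frac1n\big)_+$ also converge to $f$, by (F1). Each $g_n$ vanishes outside $\supp f_n\cap\{f\ge\frac1n\}$. This is a compact subset of $N_\psi$, so it meets the component $D$ in a compact set. Hence $g_n|_D$, and with it $f|_D$, belongs to $W^{1,2}_0(D)$. On $D\setminus V$ we have $f>0$, so $f$ agrees locally with $\pm s_B\psi$ and solves $-\Delta f=\lambda f$. By (F2), $f|_D$ is a Dirichlet eigenfunction of $D$. It is not orthogonal to the ground state, so $\lambda=\lambda_1(D)$.
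\end{proof}

The topology enters only through the next statement, whose proof is given in Section~\ref{sec:deg}.

\begin{prop}
\label{prop:sign}
Suppose \eqref{hom} holds, and let $U=M^o\setminus\im\tilde\gamma$. There is a locally constant function $\sigma\colon U\setminus\Gamma\to\{\pm1\}$ that takes opposite values on the two sides of $\Gamma$ near every point of $U\cap(\Gamma\setminus V)$.
\end{prop}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=\{\Omega_i\}\in\cP^0_k(\Gamma)$. Choose $\tilde\gamma$ as in \eqref{hom} with $\im\tilde\gamma\subset\p P$, and let $U$ and $\sigma$ be as in Proposition~\ref{prop:sign}. The $\Omega_i$ are open and disjoint, so they do not meet $\p P$ and hence lie in $U$.

If $u\in C^\infty_0(U)$, then $\sigma u$, extended by zero, is smooth off $\Gamma$ with gradient $\sigma\nabla u$, is anti-continuous, and vanishes near $\p M$. Thus
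\begin{equation}
\label{isom}
	\sigma u\in W^{1,2}_0(M;\Gamma),\qquad
	\|\sigma u\|_{L^2}=\|u\|_{L^2},\qquad
	b_\Gamma(\sigma u,\sigma u)=\int_M|\nabla u|^2 .
\end{equation}
By density, \eqref{isom} holds for all $u\in W^{1,2}_0(U)$. Let $u_i$ be the ground state of $\Omega_i$. Solving $k-1$ homogeneous linear equations, we find $c_1,\dots,c_k$ with $\sum c_i^2=1$ such that $\phi=\sigma\sum c_iu_i$ is orthogonal to the first $k-1$ eigenfunctions of $-\DG$. Since the $\Omega_i$ are disjoint, $\|\phi\|_{L^2}=1$ and
\begin{equation}
\label{minmax}
	\lambda_k(\Gamma)\le b_\Gamma(\phi,\phi)=\sum_{i=1}^kc_i^2\lambda_1(\Omega_i)\le\Lambda(P).
\end{equation}
This proves \eqref{main}.

Suppose now that $\Lambda(P)=\lambda_k(\Gamma)$, and call this number $\lambda$. Then \eqref{minmax} consists of equalities, so $\phi$ is an eigenfunction for $\lambda$. By Lemma~\ref{lem:nodal} no $c_i$ is zero, and therefore $\lambda_1(\Omega_i)=\lambda$ for all $i$. Since $|\phi|=|c_i|u_i>0$ on $\Omega_i$, this set lies in a nodal domain $D_i$ of $\phi$, and the same lemma gives $\lambda_1(D_i)=\lambda$. Hence $u_i$ minimizes the Rayleigh quotient on $W^{1,2}_0(D_i)$, so it agrees almost everywhere with the ground state $w_i$ of $D_i$. As $w_i>0$ in $D_i$, the set $D_i\setminus\Omega_i$ has measure zero, which shows that $D_1,\dots,D_k$ are distinct. There are no other nodal domains, because $\phi=0$ almost everywhere outside $\bigcup\Omega_i$.

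Every $\eta\in C^\infty_0(D_i)$ is the product of $u_i\in W^{1,2}_0(\Omega_i)$ and the function $\eta/w_i\in C^\infty_0(D_i)$, and so belongs to $W^{1,2}_0(\Omega_i)$. Therefore $W^{1,2}_0(\Omega_i)=W^{1,2}_0(D_i)$, and $P$ is equivalent\footnote{It is well known that nested domains with the same ground state energy differ by a set of capacity zero; see, for instance, \cite{GZ}.} to $P_\phi$. If $\p P$ is a piecewise $C^1$ cut, then in fact $\Omega_i=D_i$. Otherwise the connected set $D_i$ would contain a point of $\p\Omega_i$, and hence a $C^1$ arc of $\p P$. On this arc $u_i$ has zero trace while $w_i$ is positive, which is impossible.

Conversely, if $P$ is equivalent to the nodal partition of an eigenfunction for $\lambda_k(\Gamma)$, then $\Lambda(P)=\lambda_k(\Gamma)$ by Lemma~\ref{lem:nodal}. Likewise, a Courant-sharp eigenfunction $\psi$ with $k$ nodal domains has eigenvalue $\lambda_k(\Gamma)$, so $\Lambda(P_\psi)=\lambda_k(\Gamma)$ and the last assertion follows from \eqref{main}.
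\end{proof}

\begin{rem}
No orientation of $M$ is needed. Moreover, each $u_i$ could be multiplied by its own sign function. The theorem therefore holds whenever each $\Omega_i$ is disjoint from the image of some chain homologous to $\Gamma$, which may depend on $i$ and need not lie in $\p P$.
\end{rem}


\section{Local degree of chains}
\label{sec:deg}

It remains to define the degree in \eqref{sigma} and to check that it jumps across $\Gamma$.

\subsection{Definition and basic properties}
For $x\in M^o$, excision gives $H_2(M,M\setminus\{x\};\bbZ_2)\cong\bbZ_2$. If $\omega$ is a $2$-chain and $x\notin\im\p\omega$, then $\omega$ is a cycle relative to $M\setminus\{x\}$. We denote its class by $\deg(\omega,x)\in\bbZ_2$. It has the following properties.
\begin{enumerate}
	\item[(D1)] It is additive in $\omega$, and it is zero if $x\notin\im\omega$.
	\item[(D2)] It is a locally constant function of $x\in M^o\setminus\im\p\omega$.
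	\item[(D3)] If $\tau$ is a nondegenerate affine $2$-simplex in a coordinate disk and $x$ lies in its interior, then $\deg(\tau,x)=1$.
\end{enumerate}
Property (D1) is immediate from the definition. For (D2), take a small closed coordinate disk $K$ around $x$ that misses $\im\p\omega$. Then $\omega$ has a class in $H_2(M,M\setminus K;\bbZ_2)$, and the natural map from this group to $H_2(M,M\setminus\{y\};\bbZ_2)$ is an isomorphism for every $y\in K$; see \cite[\S3.3]{Hat}. Property (D3) follows by excision from the fact that the identity map of $\Delta^2$ generates $H_2(\Delta^2,\p\Delta^2;\bbZ_2)$; see \cite[Ex.~2.23]{Hat}.

\subsection{The jump across the cut}
The idea, shown in Figure~\ref{fig:detour}, is to add a small triangle to $\omega$. This diverts $\p\omega$ around a given point of $\Gamma$ and changes the degree on one side only.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
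	\fill[blue!15] (-1.3,0) -- (1.3,0) -- (0,1.5) -- cycle;
	\draw[thick,dashed] (0,0) circle (2);
	\draw[ultra thick,blue] (-2.5,0) -- (2.5,0);
	\fill (0,0) circle (2.5pt);
	\node at (0,-0.4) {$p$};
	\node at (0,0.6) {$\tau$};
	\node[blue] at (0,-2.6) {$\p\omega$};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=0.9]
	\draw[thick,dashed] (0,0) circle (2);
	\draw[ultra thick,blue] (-2.5,0) -- (-1.3,0) -- (0,1.5) -- (1.3,0) -- (2.5,0);
	\fill (0,0) circle (2.5pt);
	\node at (0,-0.4) {$p$};
	\node at (-1.05,0.9) {$e_-$};
	\node at (1.1,0.9) {$e_+$};
	\node[blue] at (0,-2.6) {$\p(\omega+\rho+\tau)$};
\end{tikzpicture}
\caption{The boundary on the right avoids $p$, so the corresponding degree is constant near $p$.}
\label{fig:detour}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
By \eqref{hom}, the set $U\setminus\Gamma$ is disjoint from $\im\p\omega$. Hence \eqref{sigma} defines a function on it, which is locally constant by (D2).

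Let $p=\gamma_a(t)\in U\cap(\Gamma\setminus V)$, take a good disk $B\subset U$ centered at $p$, and choose $t_-<t<t_+$ close to $t$. Write $[r_0,\dots,r_n]$ for the composition of $\gamma_a$ with the affine map $\Delta^n\to[0,1]$ that sends the vertices to $r_0,\dots,r_n$. The $2$-chain $\rho=[0,t_-,1]+[t_-,t_+,1]$ has image in $\Gamma$ and subdivides $\gamma_a$:
\[
	\p\rho=\gamma_a+[0,t_-]+[t_-,t_+]+[t_+,1].
\]
Let $\tau$ be the affine simplex in $B$ whose vertices are, in order, $\gamma_a(t_-)$, $\gamma_a(t_+)$ and a point in the upper half of $B$. Then $\p\tau=[t_-,t_+]+e_-+e_+$, where $e_\pm$ are the other two sides. Adding these identities to \eqref{hom}, we obtain
\[
	\p(\omega+\rho+\tau)=\sum_{a'\ne a}\gamma_{a'}+\tilde\gamma+\beta+[0,t_-]+[t_+,1]+e_-+e_+ .
\]
No simplex on the right passes through $p$. By (D2), $\deg(\omega+\rho+\tau,x)$ is equal to a constant $d$ for $x$ near $p$. For $x\notin\Gamma$ sufficiently close to $p$ we have $\deg(\rho,x)=0$, so (D1) and (D3) give
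\begin{equation}
\label{jump}
	\deg(\omega,x)=d+\deg(\tau,x)=
	\begin{cases}
		d+1 & \text{if $x$ is above $\Gamma$},\\
		d & \text{if $x$ is below $\Gamma$}.
	\end{cases}
\end{equation}
Thus $\sigma$ has opposite values on the two sides.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.


\section{Local degree and unitary equivalence}
\label{sec:unitary}

We did not need to compare two partition Laplacians, but the same formula does this as well. It yields \cite[Prop.~2.2]{BCCM}, even when the cuts are tangent or meet infinitely often.

\begin{cor}
\label{cor:unitary}
If the piecewise $C^1$ cuts $\Gamma_1$ and $\Gamma_2$ are represented by homologous chains, there is a measurable $\sigma\colon M\to\{\pm1\}$ such that $u\mapsto\sigma u$ maps $W^{1,2}_0(M;\Gamma_1)$ onto $W^{1,2}_0(M;\Gamma_2)$ and carries $b_{\Gamma_1}$ to $b_{\Gamma_2}$. In particular, the two operators have the same eigenvalues and nodal partitions.
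\end{cor}

\begin{proof}
Take $\omega$ as in \eqref{hom}, with $\gamma$ and $\tilde\gamma$ representing the two cuts, and let $V_1$ and $V_2$ be their sets of endpoints. Then \eqref{sigma} defines $\sigma$ outside the null set $\Gamma_1\cup\Gamma_2\cup\p M$. Given $p\in M^o\setminus(V_1\cup V_2)$, let $B_j$ be a good disk for $\Gamma_j$ centered at $p$. For each $j$ with $p\in\Gamma_j$, add to $\omega$ the chain $\rho_j+\tau_j$ constructed above, using the coordinates of $B_j$. The boundary of the resulting chain avoids $p$, so as in \eqref{jump} we find that $\sigma s_{B_1}s_{B_2}$ is almost everywhere constant near $p$.

If $u\in W^{1,2}_0(M;\Gamma_1)$, then $s_{B_2}\sigma u=\pm s_{B_1}u$ is of class $W^{1,2}$ near each such $p$, with gradient of length $|\nabla u|$ almost everywhere. By (F2) and \eqref{glue}, $\sigma u$ lies in $W^{1,2}(M^o\setminus\Gamma_2)$, is anti-continuous across $\Gamma_2$, and has the same Dirichlet integral as $u$. Its trace on $\p M$ vanishes by \eqref{abs}, since $|\sigma u|=|u|$. Exchanging the two cuts and using $\sigma^2=1$ shows that the map is onto.
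\end{proof}

In \cite[\S5]{BCCM}, the eigenvalues and nodal partitions of an arbitrary $1$-chain are defined to be those of a homologous cut $\Gamma$. Corollary~\ref{cor:unitary} shows that the choice of $\Gamma$ is immaterial, and \cite[Thm.~5.3]{BCCM} is Theorem~\ref{thm:main} applied to any such $\Gamma$.


\begin{thebibliography}{99}

\bibitem{Aro}
{\sc N.~Aronszajn}, {\em A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9), 36 (1957), pp.~235--249.

\bibitem{BCCM}
{\sc G.~Berkolaiko, Y.~Canzani, G.~Cox, and J.~L. Marzuola}, {\em Homology of spectral minimal partitions}, arXiv:2406.04225 (2024).

\bibitem{BCHS}
{\sc G.~Berkolaiko, G.~Cox, B.~Helffer, and M.~P. Sundqvist}, {\em Computing nodal deficiency with a refined Dirichlet-to-Neumann map}, arXiv:2201.06667 (2022).

\bibitem{GZ}
{\sc F.~Gesztesy and Z.~Zhao}, {\em Domain perturbations, Brownian motion, capacities, and ground states of Dirichlet Schr\"odinger operators}, Math. Z., 215 (1994), pp.~143--150.

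\bibitem{GT}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Hat}
{\sc A.~Hatcher}, {\em Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{HHOO}
{\sc B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and M.~P. Owen}, {\em Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains}, Comm. Math. Phys., 202 (1999), pp.~629--649.

\bibitem{HHOT}
{\sc B.~Helffer, T.~Hoffmann-Ostenhof, and S.~Terracini}, {\em Nodal domains and spectral minimal partitions}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 26 (2009), pp.~101--138.

\bibitem{HP}
{\sc A.~Henrot and M.~Pierre}, {\em Shape Variation and Optimization: A Geometrical Analysis}, European Mathematical Society, Z\"urich, 2018.

\bibitem{Men}
{\sc C.~Menzel}, {\em Stability of critical equipartitions of graphs}, arXiv:2602.17920 (2026).

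\bibitem{S}
{\sc M.~Sundqvist}, {\em The Y-partition is the optimal three-partition for the disc and the harmonic oscillator}, arXiv:2609.21964 (2026).

\end{thebibliography}

\end{document}
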